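\documentclass[preprint,aps,nofootinbib]{revtex4}
\usepackage{amsmath}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\bea}{\begin{eqnarray}}
\newcommand{\eea}{\end{eqnarray}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{A non-perturbative fluctuation bound on the bulk viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing fluctuation bounds on the bulk viscosity $\zeta$ are one-loop
estimates. We use the invariants of ideal flow to derive bounds that hold
for any strength of the mode couplings in stochastic fluid dynamics. For a
compressible fluid with a general equation of state we bound $\zeta$ in
terms of static averages and the physical transport coefficients. The
result is independent of the relaxation times of the stress and the heat
flux, so that these times no longer limit the cutoff. For the theory of
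shear and heat modes we prove that $\zeta$ lies between the one-loop formula
evaluated with physical and with bare transport coefficients. The constant
in this lower bound is optimal. The fluctuation term is also at least $5/9$
of its bare one-loop value, and diverges as the bare shear viscosity goes
to zero. For the dilute Fermi gas near unitarity, a cutoff proportional to
the inverse particle spacing gives a bound of order $z^{10/3}$ in the
fugacity, compared with $z^4$ for the earlier estimate.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

A fluid in equilibrium carries thermally excited shear, sound and heat
modes. Unless the fluid is scale invariant, a slow compression drives these
modes out of equilibrium, and their relaxation contributes to the bulk
viscosity. The associated long-time tail is a classical result of mode
coupling theory \cite{Pomeau,Ernst}. Martinez and Sch\"afer \cite{MS},
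following similar work on the shear viscosity \cite{KMR,Chafin}, pointed out
that the same effect implies a lower bound on $\zeta$. They evaluated one-loop
diagrams and cut off the momentum integral at the scale
$\Lambda\sim(\tau D)^{-1/2}$ where the relaxation time $\tau$ modifies a mode
with diffusion constant $D$. The resulting bound scales as
$(P-\frac{2}{3}{\cal E})^2D^{-2}$. One-loop results for relativistic fluids
were obtained in \cite{AMT,An}.

These bounds are most interesting when the viscosity is small. However, the
loop expansion parameter is proportional to $\rho T\Lambda/\eta_0^2$, where
$\rho$ is the mass density and $\eta_0$ is the bare shear viscosity. The
expansion is therefore least reliable in just this regime. Simulations show
that the one-loop formula for the shear viscosity does fail at small $\eta_0$
\cite{COSS,HRRS}. To our knowledge it has not been shown that the bound on
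$\zeta$ survives higher orders, or that it is legitimate to insert the
measured transport coefficients into it.

In this work we settle both questions in two regularized theories. The main
observation is that the bulk stress, being a scalar, overlaps with quantities
that the non-linear ideal flow conserves exactly. For a compressible fluid we
obtain the inequality in equ.~(\ref{exact}), whose explicit form is
equ.~(\ref{explicit}). It holds for all relaxation times. For the theory of
shear and heat modes we obtain the sharp two-sided bound in
equ.~(\ref{sandwich}). As in \cite{MS}, applying these results to a real
fluid presupposes that the stochastic theory describes the fluid below the
cutoff.

Our tool is the variational principle for non-reversible Markov processes
\cite{KLO}, which has been used to bound transport coefficients of lattice
gases \cite{LQSY}. The idea of bounding a Kubo integral by means of conserved
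or nearly conserved quantities goes back to \cite{Mazur,Jung}.

\section{Kubo Formula}
\label{sec_kubo}

With a cutoff, stochastic fluid dynamics in a periodic box of volume $\Omega$
is a Markov process with finitely many variables. Observables evolve with a
generator $L=L_r+L_d$. The reversible part $L_r$ is antisymmetric with respect
to the equilibrium average. The part $L_d$ contains dissipation and noise, and
is symmetric and non-positive. We set $\hbar=k_B=1$. For an extensive
observable $J$ with zero mean we define
\be
 K[J]=\lim_{\epsilon\to0}\lim_{\Omega\to\infty}\frac{1}{\Omega}
 \int_0^\infty dt\,e^{-\epsilon t}\la J(t)J(0)\ra\, .
\ee
We do not need the limits to exist, since our lower bounds hold for the
lower limits and our upper bounds for the upper limits. The physical transport
coefficients are
\be
\label{kubo}
 \eta=\frac{K[\Pi^{xy}]}{T}\, ,\qquad
 \kappa=\frac{K[J_q^x]}{T^2}\, ,\qquad
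 \zeta=\frac{K[{\cal O}]}{T}\, ,\qquad
 {\cal O}=\frac{1}{3}\Pi^{aa}-\gamma H-{\rm const}\, .
\ee
Here $\Pi^{ab}$ and ${\bf J}_q$ are the volume integrals of the stress and the
heat current, $H$ is the energy, and $\gamma=(\partial P/\partial{\cal E})_\rho$.
The subtraction in ${\cal O}$ removes the conserved part of the pressure at
fixed total mass.

We denote the adiabatic derivative by
\be
 {\cal D}=\left.\frac{\partial}{\partial\ln\rho}\right|_{s/\rho}
 =\left.\frac{\partial}{\partial\ln\rho}\right|_T
 +\gamma\left.\frac{\partial}{\partial\ln T}\right|_\rho\, .
\ee
The couplings of ${\cal O}$ to pairs of shear, sound and heat modes are
\cite{Ernst}
\be
\label{vertices}
 a_\eta=\gamma-\frac23\, ,\qquad
 a_\Gamma=\gamma-\frac13-{\cal D}\ln c_s\, ,\qquad
 a_T=\frac12\,{\cal D}\ln\frac{c_P}{\rho}\, ,
\ee
where $c_s$ is the speed of sound and $c_{P,V}$ are the specific heats per
volume. All three couplings vanish in a scale invariant fluid. The one-loop
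result that we wish to go beyond is\footnote{Ref.~\cite{MS} retains only the
second derivatives of $P-\frac23{\cal E}$ with respect to $\rho$ and $T$. Its
amplitudes therefore differ from equ.~(\ref{vertices}), and it has no shear
term.}
\be
\label{oneloop}
 \zeta\simeq\zeta_0+\frac{T\Lambda}{2\pi^2}\left(\frac{a_\eta^2}{2\nu}
 +\frac{a_\Gamma^2}{\Gamma}+\frac{a_T^2}{D_T}\right) ,
\ee
where $\zeta_0\geq0$ is the bare bulk viscosity, $\nu=\eta/\rho$,
$D_T=\kappa/c_P$, and $\Gamma=\frac43\nu+\zeta/\rho+\kappa(c_V^{-1}-c_P^{-1})$.

We will use two standard inequalities \cite{KLO}, and we include their proof.
Define
\be
 (f,g)_+=-\la fL_dg\ra\, ,\qquad \|f\|_+^2=(f,f)_+\, ,\qquad
 \|g\|_-^2=-\la gL_d^{-1}g\ra\, ,
\ee
and let $\psi=(\epsilon-L)^{-1}J$. The Kubo integral is
$\la J\psi\ra=\epsilon\la\psi^2\ra+\|\psi\|_+^2$. Take a trial function $f$
with zero mean and variance $O(\Omega)$ such that $L_rf=-L_dh$ for some $h$.
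Then
\be
 2\la Jf\ra=2\epsilon\la\psi f\ra+2(\psi,f+h)_+
 \leq\la J\psi\ra+\epsilon\la f^2\ra+\|f+h\|_+^2\, .
\ee
Since $(f,h)_+=\la fL_rf\ra=0$ and $\|h\|_+=\|L_rf\|_-$, we get
\be
\label{lower}
 K[J]\geq\frac{1}{\Omega}\left(2\la Jf\ra-\|f\|_+^2-\|L_rf\|_-^2\right) ,
\ee
where $\Omega\to\infty$ is understood. Optimizing the normalization of $f$
turns the bracket into $\la Jf\ra^2/(\|f\|_+^2+\|L_rf\|_-^2)$. In the other
direction, $\la J\psi\ra\leq\|J\|_-\|\psi\|_+\leq\|J\|_-\la J\psi\ra^{1/2}$
gives
\be
\label{upper}
 K[J]\leq\frac{1}{\Omega}\|J\|_-^2\, .
\ee

\section{Hydrodynamic Fluctuations}
\label{sec_fluc}

For the compressible fluid we need a regulator that respects entropy
conservation in ideal flow and does not itself generate bulk viscosity. We use
the Voronoi fluid particles of \cite{Serrano}, see also \cite{Kincl}, and
supplement them with relaxing fluxes of the M\"uller-Israel-Stewart type
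\cite{MIS}.

The fluid is divided into $N$ parcels of mass $M$, with positions ${\bf x}_i$,
velocities ${\bf v}_i$ and entropies $S_i$. The volume $V_i$ of a parcel is
that of its Voronoi cell, and $\bar V=\Omega/N$. The energy is
\be
 H=\sum_i\left[\frac{M}{2}{\bf v}_i^2+E(S_i,V_i)\right] ,
\ee
where $E(S,V)$ is a smooth convex equation of state. Its derivatives define
$T_i$ and $P_i$. We make the usual regularity assumptions that the stationary
process defined below exists, that its static susceptibilities are finite, and
that integrations by parts produce no boundary terms.

The discrete gradient is
\be
 V_i(\nabla\phi)_i=\sum_j{\bf b}_{ij}\phi_j\, ,\qquad
 {\bf b}_{ij}=-\frac{\partial V_j}{\partial{\bf x}_i}\, .
\ee
It satisfies
\be
\label{b_id}
 \sum_j{\bf b}_{ij}=0\, ,\qquad \sum_i{\bf b}_{ij}=0\, ,\qquad
 \sum_jb_{ij}^a(x_j-x_i)^b=V_i\delta^{ab}\, .
\ee
The first identity holds because the total volume is fixed, and the second
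expresses translation invariance. The third is Gauss' theorem applied to the
explicit formula ${\bf b}_{ij}=A_{ij}({\bf c}_{ij}-{\bf x}_i)/|{\bf x}_j-{\bf x}_i|$
for $j\neq i$, where $A_{ij}$ and ${\bf c}_{ij}$ are the area and the centroid
of the common face \cite{Serrano,Kincl}.

Let $e^A$ be an orthonormal basis of symmetric tensors, with
$e^0_{ab}=\delta_{ab}/\sqrt3$ and $e^{1},\ldots,e^{5}$ traceless. Each parcel
carries a viscous stress $\pi_i=T_i\sum_Ag_AY_i^Ae^A$ and a heat flux variable
${\bf Z}_i$. The equations of motion are $\dot{\bf x}_i={\bf v}_i$ and
\bea
 M\dot{\bf v}_i&=&-V_i(\nabla P)_i+\sum_j\pi_j\cdot{\bf b}_{ji}\, ,\\
 T_i\dot S_i&=&-V_i\,\pi_i\!:\!(\nabla{\bf v})_i+g_\kappa\sum_jT_iT_j
 \left({\bf b}_{ji}\cdot{\bf Z}_j-{\bf b}_{ij}\cdot{\bf Z}_i\right) ,
\label{eom_S}\\
 \dot Y_i^A&=&-g_AV_i\,e^A\!:\!(\nabla{\bf v})_i-Y_i^A/\tau_A
 +\sqrt{2/\tau_A}\;\theta_i^A\, ,\\
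 \dot{\bf Z}_i&=&-g_\kappa V_i(\nabla T)_i-{\bf Z}_i/\tau_\kappa
 +\sqrt{2/\tau_\kappa}\;\boldsymbol{\theta}_i\, ,
\eea
where the $\theta$'s are independent unit white noises. We write
$(g_A,\tau_A)=(g_\zeta,\tau_\zeta)$ for $A=0$ and $(g_\eta,\tau_\eta)$
otherwise. The steady state values of the fluxes identify the bare transport
coefficients,
\be
\label{bare}
 \eta_0=\frac12g_\eta^2\tau_\eta T\bar V\, ,\qquad
 \zeta_0=\frac13g_\zeta^2\tau_\zeta T\bar V\, ,\qquad
 \kappa_0=g_\kappa^2\tau_\kappa T^2\bar V\, .
\ee
The Navier-Stokes limit is $\tau\to0$ at fixed $g^2\tau$.

The terms containing $\tau$ make up $L_d$, and the rest make up $L_r$. The
reversible flow preserves phase space volume, because the time derivative of
each variable is independent of that variable. Using equ.~(\ref{b_id}) one
checks that it also conserves momentum, energy, and the entropy
\be
 S_{\it tot}=\sum_i\Big[S_i-\frac12\sum_A(Y_i^A)^2-\frac12{\bf Z}_i^2\Big]\, .
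\ee
The distribution $\exp(S_{\it tot}-H/T)$, with a flat measure in
$({\bf x},{\bf v},S,Y,{\bf Z})$, is therefore stationary, and $L$ has the
structure assumed in Sect.~\ref{sec_kubo}. At fixed positions all other
variables are independent, and an integration by parts in $S_i$ shows that the
conditional mean of $T_i$ is $T$.

The total currents are the first moments of the momentum and energy transfers
between parcels. The viscous part of $\Pi^{ab}$ is $\sum_iV_i\pi_i^{ab}$. The
part of ${\bf J}_q$ that depends on ${\bf Z}$ is
$g_\kappa\sum_{ij}({\bf x}_j-{\bf x}_i)T_iT_j\,{\bf b}_{ij}\cdot{\bf Z}_i$.
Since $V_i$ is homogeneous of degree three in the relative positions,
\be
\label{trace}
 \frac13\Pi^{aa}=\sum_i\left[\frac{M}{3}{\bf v}_i^2+P_iV_i
 +\frac{g_\zeta}{\sqrt3}V_iT_iY_i^0\right] .
\ee
For a scale invariant equation of state the first two terms add up to
$\frac23H$. If in addition $\zeta_0=0$, then ${\cal O}$ vanishes identically,
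as required.

\section{Fluctuation bound: Compressible fluid}
\label{sec_comp}

We now apply equ.~(\ref{lower}) to the theory of Sect.~\ref{sec_fluc}. The
first three steps involve no expansion.

1. We begin by comparing physical and bare transport coefficients. By the
second identity in equ.~(\ref{b_id}), $L_r$ annihilates $\sum_iY_i^A$ and
$\sum_i{\bf Z}_i$. Take $f=\sum_iY_i^A$, where $e^A$ is the basis tensor with
$e^A_{xy}=e^A_{yx}=1/\sqrt2$. Then $\|f\|_+^2=N/\tau_\eta$ and
$\la\Pi^{xy}f\ra=g_\eta T\Omega/\sqrt2$. For $f=\sum_iZ_i^x$ we have
$\|f\|_+^2=N/\tau_\kappa$ and, by the third identity,
$\la J_q^xf\ra=g_\kappa T^2\Omega$. For $f=\sum_iY_i^0$ we have
$\|f\|_+^2=N/\tau_\zeta$ and $\la{\cal O}f\ra=g_\zeta T\Omega/\sqrt3$.
Equations (\ref{lower}) and (\ref{bare}) give
\be
\label{monotone}
 \eta\geq\eta_0\, ,\qquad\kappa\geq\kappa_0\, ,\qquad\zeta\geq\zeta_0\, .
\ee

2. Ideal flow conserves $f_F=\sum_i[F(S_i)-\la F\ra]$ for every function $F$.
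The overlap of $f_F$ with ${\cal O}$ follows from a Ward identity. Rescale
${\bf x}\propto\Omega^{1/3}$ and ${\bf v}\propto\Omega^{-1/3}$, which leaves
the measure unchanged. The first two terms of equ.~(\ref{trace}) are then equal
to $-\partial H/\partial\ln\Omega$, and the third is uncorrelated with $f_F$.
Differentiating the equilibrium distribution we find
\be
\label{ward}
 \la{\cal O}f_F\ra=NT\left(\frac{\partial}{\partial\ln\Omega}
 -\gamma\frac{\partial}{\partial\ln T}\right)\la F\ra=-NT\,{\cal D}\la F\ra\, ,
\ee
where the function $F$ is held fixed.

3. Clearly $L_df_F=0$. Writing $F_i'=F'(S_i)$, equ.~(\ref{eom_S}) gives
\be
 L_rf_F=-\sum_{i,A}g_AY_i^AF_i'\,V_i\,e^A\!:\!(\nabla{\bf v})_i
 +g_\kappa\sum_{i,j}{\bf Z}_i\cdot{\bf b}_{ij}\left(T_iF_j'-T_jF_i'\right) .
\ee
Advection and pressure forces have dropped out. What remains is linear in $Y$
and ${\bf Z}$, which are orthonormal eigenfunctions of $L_d$ with eigenvalues
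$-1/\tau$. The norm $\|L_rf_F\|_-^2$ therefore depends on $g$ and $\tau$ only
through the products $g^2\tau$ in equ.~(\ref{bare}).

Define $B_i=\sum_j|{\bf b}_{ij}|^2$. The Maxwell average of
$[V_i\,e^A\!:\!(\nabla{\bf v})_i]^2$ is $B_iT/(3M)$ for $A=0$, and its sum
over the traceless components is $5B_iT/(3M)$. It follows that
\be
 \|L_rf_F\|_-^2=N\left[\left(\frac{10}{3}\eta_0+\zeta_0\right)W_1
 +\kappa_0W_2\right] ,
\ee
with the non-negative static averages
\be
 W_1=\frac{\la B_iF_i'^2\ra}{M\bar V}\, ,\qquad
 W_2=\frac{1}{T^2\bar V}\Big\la\Big|\sum_j{\bf b}_{ij}
 \left(T_iF_j'-T_jF_i'\right)\Big|^2\Big\ra\, .
\ee
We now use a linear combination of $f_F$ and $\sum_iY_i^0$ in
equ.~(\ref{lower}). There is no cross term, since $L_d$ annihilates the first
function and $L_r$ the second. By equ.~(\ref{monotone}) the inequality remains
true if the bare coefficients in the denominator are replaced by physical ones.
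We conclude that, for every $F$ for which these averages exist,
\be
\label{exact}
 \zeta\;\geq\;\zeta_0+\frac{T}{\bar V}\,
 \frac{\left({\cal D}\la F\ra\right)^2}
 {\left(\frac{10}{3}\eta+\zeta\right)W_1+\kappa W_2}\, .
\ee
This is our first main result. It holds for all values of the bare transport
coefficients and the relaxation times.

4. To make the bound explicit we evaluate the static averages for parcels that
contain a large number $N_c$ of atoms. This is the usual Gaussian theory of
thermodynamic fluctuations. It is an expansion in $1/N_c$, and does not assume
that the dynamical loop parameter is small. Let $C_P=c_P\bar V$ and choose
\be
 F(S)=-c_2S+(c_1-c_2)\frac{(S-\bar S)^2}{2C_P}\, ,
\ee
where $\bar S=\la S_i\ra$ and $C_P$ are frozen at their values in the state of
interest. In Appendix \ref{app_thermo} we show that
${\cal D}\la S_i\ra=-(a_\eta+a_\Gamma+a_T)$ and that the variance of $S_i$ is
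$C_P$. Hence
\be
 {\cal D}\la F\ra=c_1a_T+c_2(a_\eta+a_\Gamma)\, .
\ee
To compute $W_2$ we write $T_iF_j'-T_jF_i'=T_iT_j(F_j'/T_j-F_i'/T_i)$. The
fluctuations
\be
 T\,\Delta(F_i'/T_i)=(c_1-c_2)\frac{\Delta S_i}{C_P}+c_2\frac{\Delta T_i}{T}
\ee
are independent in different parcels, and their variance follows from
equ.~(\ref{cov}). In terms of the length $\ell=\la B_i\ra/\bar V$ we get
\be
 \bar VW_1=\frac{\ell c_2^2}{\rho}\, ,\qquad
 \bar VW_2=\ell\left[\frac{c_1^2}{c_P}
 +c_2^2\left(\frac{1}{c_V}-\frac{1}{c_P}\right)\right] .
\ee

The length $\ell$ is a geometric constant times $\bar V^{1/3}$. It is the ratio
of the mean square wave number $\la B_i\ra/\bar V^2$ to the density of modes
$1/\bar V$. For a sharp momentum cutoff these two quantities are $3\Lambda^2/5$
and $\Lambda^3/(6\pi^2)$, so we define $\Lambda=18\pi^2/(5\ell)$. Optimizing
$c_1/c_2$ we obtain, at leading order in $1/N_c$,
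\be
\label{explicit}
 \zeta\;\geq\;\zeta_0+\frac59\,\frac{T\Lambda}{2\pi^2}
 \left[\frac{(a_\eta+a_\Gamma)^2}{2\nu+\Gamma}+\frac{a_T^2}{D_T}\right] .
\ee
There are two differences from equ.~(\ref{oneloop}). Non-linear flow can move
energy between wave numbers, which replaces the mean of $1/k^2$ by the inverse
of the mean of $k^2$ and gives the factor $5/9$. It can also move energy
between shear and sound modes, which merges these two channels.

5. The proof is not tied to keeping only the stress and the heat flux. Suppose
we add further Gaussian variables that relax independently, such as higher
moments of a kinetic equation. We may couple them to each other and to
$Y,{\bf Z}$ by any reversible terms that preserve the equilibrium distribution,
act only on non-hydrodynamic variables, and conserve $\sum_iY_i^A$ and
$\sum_i{\bf Z}_i$. The last condition holds for streaming terms, which are total
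divergences. None of the quantities computed in steps 1 to 3 is affected, and
equ.~(\ref{exact}) continues to hold.

\section{Fluctuation bound: Shear and heat modes}
\label{sec_inc}

If sound is omitted we can remove the factor $5/9$, and no static expansion is
needed. We consider a transverse velocity field that advects a heat mode $\phi$
\cite{FNS},
\be
\label{modelH}
 \partial_t{\bf v}+{\cal P}_\perp({\bf v}\cdot\nabla{\bf v})
 =\nu_0\nabla^2{\bf v}+{\rm noise}\, ,\qquad
 \partial_t\phi+{\bf v}\cdot\nabla\phi=D_0\nabla^2\phi+{\rm noise}\, .
\ee
Here $\nu_0=\eta_0/\rho$, ${\cal P}_\perp$ is the transverse projector, and
both equations are projected on wave numbers $0<k<\Lambda$. This is the
non-critical limit of model H, versions of which are simulated in
\cite{COSS,HRRS}. In equilibrium each real mode of ${\bf v}$ is Gaussian with
variance $T/\rho$, and each mode of $\phi$ has unit variance. The bulk stress is
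(see Appendix \ref{app_thermo})
\be
\label{O_inc}
 {\cal O}=-\int d^3x\left(\frac{a_\eta}{2}\rho{\bf v}^2+a_TT\phi^2\right)
 -{\rm const}\, .
\ee
The noise contributes contact terms to the Kubo relations \cite{COSS}, so that
\be
 \eta=\eta_0+\frac1TK\Big[\rho\!\int\! v_xv_y\Big]\, ,\qquad
 D_T=D_0+K\Big[\int\!\phi\,v_x\Big]\, ,\qquad
 \zeta=\zeta_0+\frac1TK[{\cal O}]\, .
\ee
The two terms of ${\cal O}$ are uncorrelated at all times, because $\phi$
keeps its equilibrium distribution for every history of ${\bf v}$. We can
therefore write
\be
\label{def_R}
 \zeta-\zeta_0=\frac{T\Lambda}{2\pi^2}\left(R_\eta\frac{a_\eta^2}{2\nu_0}
 +R_T\frac{a_T^2}{D_0}\right) .
\ee
The right hand side of equ.~(\ref{upper}) is the one-loop result with bare
propagators. This gives
\be
\label{upper_inc}
 R_\eta\leq1\, ,\quad R_T\leq1\, ,\qquad
 \eta\leq\eta_0(1+\alpha_\eta)\, ,\qquad D_T\leq D_0(1+\alpha_T)\, ,
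\ee
where the loop parameters are \cite{FNS,COSS}
\be
 \alpha_\eta=\frac{7T\Lambda}{60\pi^2\rho\nu_0^2}\, ,\qquad
 \alpha_T=\frac{T\Lambda}{3\pi^2\rho D_0(\nu_0+D_0)}\, .
\ee
We will show that advection always increases $\eta$ and $D_T$ by a factor at
least as large as the one by which it reduces $R_\eta$ and $R_T$.

1. Let $\xi_i$ be the real velocity amplitudes, normalized to unit variance,
with damping rates $r_i=\nu_0k_i^2$. Write
$L_r\xi_i=\sum_{jl}U_{ijl}\xi_j\xi_l$ with $U_{ijl}=U_{ilj}$. Collinear wave
vectors do not interact, so $U_{ijl}$ vanishes unless all indices differ. For
$f=\frac12\sum_iw_i(\xi_i^2-1)$ we have $\|f\|_+^2=\sum_ir_iw_i^2$ and
\be
\label{triad}
 \|L_rf\|_-^2=\sum_{i<j<l}
 \frac{4\,(w_iU_{ijl}+w_jU_{jli}+w_lU_{lij})^2}{r_i+r_j+r_l}
 \leq2\sum_iw_i^2\Sigma_i\, ,\qquad
 \Sigma_i=\sum_{jl}\frac{2U_{ijl}^2}{r_j+r_l}\, .
\ee
Here we split the denominator into $(r_j+r_l)/2$ plus cyclic permutations, and
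used the Cauchy-Schwarz inequality. In Appendix \ref{app_loop} we show that
\be
\label{sigma}
 2\Sigma_i\leq\alpha_\eta\,r_i\left(2-\frac43u_i\right) ,\qquad
 u_i=k_i/\Lambda\, .
\ee

2. For a suitable choice of polarization vectors the shear stress has the form
$\frac12\sum_ij_i(\xi_i^2-1)$. We insert equ.~(\ref{triad},\ref{sigma}) into
equ.~(\ref{lower}) and optimize each $w_i$.\footnote{The weights used in this
section grow as $u^{-2}$ at small $u$. To keep the variance of $f$ extensive we
freeze this growth below $u=u_0$, and let $u_0\to0$ at the end. All integrals
converge in this limit.} The one-loop contribution $j_i^2/(4r_i)$ of each mode
is then divided by $1+\alpha_\eta(2-\frac43u_i)$. The one-loop integral is
uniform in $u$, and we get
\be
 \frac{\eta}{\eta_0}-1\geq\int_0^1\frac{\alpha_\eta\,du}
 {1+\alpha_\eta(2-\frac43u)}
 \geq\frac{\alpha_\eta}{2}\left[\frac{1}{1+\frac53\alpha_\eta}
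 +\frac{1}{1+\alpha_\eta}\right]
 \geq\frac45\,\frac{\alpha_\eta}{1+\alpha_\eta}\, .
\ee
The second step is Jensen's inequality on each half of the interval.
Equivalently,
\be
\label{eta_low}
 \frac{\eta}{\eta_0}\geq\frac{5+9\alpha_\eta}{5+5\alpha_\eta}\, .
\ee

3. For the bulk stress we take an isotropic weight $w(u)$. The truncated ideal
flow conserves kinetic energy. Subtracting a constant $c$ from $w$ therefore
leaves $L_rf$ unchanged, and we may do so before using equ.~(\ref{triad}).
Normalize $w$ so that $w=u^{-2}$ is optimal at $\alpha_\eta=0$. Then
equ.~(\ref{lower}) reads
\be
\label{R_var}
 R_\eta\geq\int_0^1du\left[2u^2w-u^4w^2
 -\alpha_\eta\left(2-\frac43u\right)u^4(w-c)^2\right] .
\ee
We choose $c=\frac53$ and
\be
\label{trial}
 w=\frac53+\beta\left(\frac{1}{u^2}-\frac53\right) .
\ee
The right hand side of equ.~(\ref{R_var}) becomes
$\frac59+\frac49(2\beta-\beta^2)-\frac{58}{81}\alpha_\eta\beta^2$. Maximizing
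over $\beta$ and using $\frac{29}{18}<\frac95$, we find
\be
\label{R_eta}
 R_\eta\geq\frac59+\frac49\,\frac{1}{1+\frac{29}{18}\alpha_\eta}
 \geq\frac{5+5\alpha_\eta}{5+9\alpha_\eta}\geq\frac{\eta_0}{\eta}\, .
\ee

4. Let $\chi_i$ be the amplitudes of $\phi$, with rates $\tilde r_i=D_0k_i^2$.
We have $L_r\chi_i=\sum_{jl}\tilde U_{ijl}\chi_j\xi_l$ with
$\tilde U_{ijl}=-\tilde U_{jil}$. Take $f=\frac12\sum_iw_i(\chi_i^2-1)$ and
$c=\min w$. Since $(w_i-w_j)^2\leq(w_i-c)^2+(w_j-c)^2$,
\be
 \|L_rf\|_-^2=\sum_{i<j}\sum_l
 \frac{(w_i-w_j)^2\tilde U_{ijl}^2}{\tilde r_i+\tilde r_j+r_l}
 \leq\sum_i(w_i-c)^2\tilde\Sigma_i\, ,\qquad
 \tilde\Sigma_i=\sum_{jl}\frac{\tilde U_{ijl}^2}{\tilde r_i+\tilde r_j+r_l}\, .
\ee
Appendix \ref{app_loop} shows that $\tilde\Sigma_i\leq\alpha_T\tilde r_i$. Thus
$R_T$ obeys equ.~(\ref{R_var}) with $\alpha_\eta(2-\frac43u)$ replaced by
$\alpha_T$. For the weight in equ.~(\ref{trial}) with $\beta>0$ we have
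$w-c=\beta(u^{-2}-1)$, and the last term integrates to
$-\frac{8}{15}\alpha_T\beta^2$. Maximizing over $\beta$ gives
\be
\label{R_T}
 R_T\geq\frac59+\frac49\,\frac{1}{1+\frac65\alpha_T}
 =\frac{15+10\alpha_T}{15+18\alpha_T}\, .
\ee

5. To bound $D_T$ we use the current $f=\int\phi v_x$ itself as the trial
function. Its variance per volume is $\sigma=\frac23(T/\rho)n_\Lambda$ with
$n_\Lambda=\Lambda^3/(6\pi^2)$, and
$\|f\|_+^2=\frac35(\nu_0+D_0)\Lambda^2\sigma\Omega$. After an integration by
parts the two advection terms cancel, except for a longitudinal piece,
\be
 L_rf=\int d^3x\;\phi\,\big[(1-{\cal P}_\perp)({\bf v}\cdot\nabla{\bf v})\big]_x\, .
\ee
The power spectrum of the vector in brackets, summed over its components, is
\be
 2k^2\left(\frac{T}{\rho}\right)^2\int_{p,q<\Lambda}\frac{d^3p}{(2\pi)^3}\,
 \sin^2\vartheta_p\sin^2\vartheta_q
 \leq\frac43k^2\left(\frac{T}{\rho}\right)^2n_\Lambda\, ,
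\ee
where ${\bf p}+{\bf q}={\bf k}$ and $\vartheta_{p,q}$ are the angles of
${\bf p},{\bf q}$ with ${\bf k}$. Every term containing $\phi_{\bf k}$ is damped
at a rate of at least $D_0k^2$. Integrating over ${\bf k}$ and dividing by three
gives $\|L_rf\|_-^2\leq\sigma^2\Omega/D_0$. Using
$\sigma=\frac13\alpha_TD_0(\nu_0+D_0)\Lambda^2$ in equ.~(\ref{lower}) we obtain
\be
\label{D_low}
 \frac{D_T}{D_0}\geq\frac{9+10\alpha_T}{9+5\alpha_T}\, .
\ee
The product of equ.~(\ref{R_T}) and (\ref{D_low}) is
\be
 R_T\frac{D_T}{D_0}\geq
 \frac{135+240\alpha_T+100\alpha_T^2}{135+237\alpha_T+90\alpha_T^2}\geq1\, .
\ee

Combining this inequality with equ.~(\ref{def_R},\ref{upper_inc},\ref{R_eta})
gives our second main result. For all $\nu_0,D_0>0$ and every $\Lambda$,
\be
\label{sandwich}
 \frac{T\Lambda}{2\pi^2}\left(\frac{a_\eta^2}{2\nu}+\frac{a_T^2}{D_T}\right)
 \;\leq\;\zeta-\zeta_0\;\leq\;
 \frac{T\Lambda}{2\pi^2}\left(\frac{a_\eta^2}{2\nu_0}+\frac{a_T^2}{D_0}\right) .
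\ee
By equ.~(\ref{upper_inc}) the ratio of the two sides tends to one at weak
coupling. The constant in the lower bound therefore cannot be increased.
Equations (\ref{R_eta}) and (\ref{R_T}) also show that
\be
\label{five_ninths}
 \frac59\leq R_\eta\leq1\, ,\qquad\frac59\leq R_T\leq1\, .
\ee

\section{Phenomenological estimates}
\label{sec_pheno}

\subsection{Small bare viscosity}

Simulations and renormalization group calculations find that $\eta$ remains
finite as $\eta_0\to0$ \cite{COSS,HRRS}. One might expect the same for $\zeta$,
and this is what one gets by inserting the renormalized viscosity into the
loop. Equation (\ref{five_ninths}) shows that this expectation is wrong in the
truncated theory. If $\gamma\neq\frac23$ then
\be
 \zeta\geq\frac{5}{36\pi^2}\left(\gamma-\frac23\right)^2
 \frac{\rho T\Lambda}{\eta_0}
\ee
diverges. Advection makes the velocity field isotropic and thereby relaxes the
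shear stress, but only the bare viscosity can turn kinetic energy into heat.
Matching the truncated theory to a fluid with a known bulk viscosity therefore
places a lower limit on $\eta_0$.

Dividing equ.~(\ref{def_R}) by the bound $\eta-\eta_0\leq\eta_0\alpha_\eta$
removes the explicit factor of $\Lambda$, and we find
\be
 \zeta-\zeta_0\geq\frac{25}{21}\left(\gamma-\frac23\right)^2(\eta-\eta_0)\, .
\ee

\subsection{Dilute Fermi gas}

Consider a Fermi gas near unitarity at high temperature. Let $m$ be the mass of
the atoms, $n$ their density, $a_s$ the scattering length,
$\lambda=(2\pi/mT)^{1/2}$ the thermal wave length, and $z=n\lambda^3/2$ the
fugacity. The trace anomaly is \cite{Dusling,MS}
\be
 \delta\equiv\frac{P-\frac23{\cal E}}{P}=\frac{z}{3\pi}\frac{\lambda}{a_s}\, .
\ee
To first order in $\delta$ the couplings are (see Appendix \ref{app_thermo})
\be
\label{a_fermi}
 (a_\eta,a_\Gamma,a_T)=-\left(\frac23,\frac45,\frac65\right)\delta\, .
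\ee
Kinetic theory gives $\eta=15(mT)^{3/2}/(32\sqrt\pi)$ and $D_T=\frac32\nu$
\cite{Bruun,Braby}, so that $\Gamma=\frac73\nu$. Equation (\ref{explicit}) then
becomes
\be
\label{fermi}
 \zeta\geq\frac{142}{351\pi^2}\,\frac{\rho T\Lambda}{\eta}\,\delta^2
 \simeq7.0\times10^{-4}\;n\,z^2\left(\frac{\lambda}{a_s}\right)^2\Lambda\lambda\, .
\ee

The prescription of \cite{MS} limits $\Lambda$ to the inverse mean free path,
$\Lambda\lambda\sim z$, because relaxation times matter beyond this scale. The
bound on $\zeta\lambda^3$ is then of order $z^4(\lambda/a_s)^2$. Our inequality
does not depend on the relaxation times or on the higher moments. Within the
class of theories in Sect.~\ref{sec_comp} the cutoff is limited only by the
requirement that a parcel contain many atoms. At fixed large $N_c$ we have
$\Lambda\propto n^{1/3}$. The bound then scales as $D^{-1}$ instead of
$D^{-2}$, and
\be
 \zeta_{\it min}\lambda^3\propto z^{10/3}\left(\frac{\lambda}{a_s}\right)^2 .
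\ee
This is larger by a factor proportional to $z^{-2/3}$. It remains below the
microscopic result, which is of order $z^2(\lambda/a_s)^2$ up to a logarithm
\cite{Enss}. We do not extrapolate equ.~(\ref{fermi}) to the degenerate regime.
There, equ.~(\ref{explicit}) should be evaluated with the measured equation of
state and transport coefficients.

\section{Outlook}
\label{sec_out}

We have shown that the fluctuation bound on the bulk viscosity survives at
arbitrarily strong mode coupling, and that it can be stated in terms of physical
transport coefficients. The reason is that an adiabatic compression changes the
equilibrium distribution of the entropies of fluid elements, whereas ideal flow
leaves each of these entropies fixed. The adjustment has to proceed through
viscous heating and heat conduction, however strongly the modes interact. In
this sense the ideal invariants play the role of the slow variables in the
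Mandelstam-Leontovich theory of bulk viscosity \cite{LL}.

Several questions remain open. Like the one-loop estimates, our bounds depend on
the cutoff, and they are derived from a stochastic effective theory and not from
a microscopic Hamiltonian. We have established the optimal constant only in the
absence of sound. Also, the fluctuation term in equ.~(\ref{explicit}) can vanish
without scale invariance. This happens for a monatomic gas with a pure excluded
volume correction, where $a_T=a_\eta+a_\Gamma=0$ but $a_\eta\neq0$. Extending
equ.~(\ref{sandwich}) to the compressible theory would require control of the
energy transfer between shear and sound modes. Finally,
equ.~(\ref{five_ninths}) could be tested in spectrally truncated simulations,
since $R_\eta$ is determined by the autocorrelation function of the total
kinetic energy.

\appendix

\section{Thermodynamic quantities}
\label{app_thermo}

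For large $N_c$ the distribution of Sect.~\ref{sec_fluc} is concentrated near
the configurations with $V_i=\bar V$. At leading order the pairs
$(\Delta S_i,\Delta V_i)$ are independent Gaussian variables, up to one overall
constraint that is irrelevant for $N\to\infty$. Their covariance matrix is $T$
times the inverse Hessian of $E(S,V)$. With $C_V=c_V\bar V$ this gives
\be
\label{cov}
 \la\Delta S^2\ra=C_P\, ,\quad\la\Delta S\Delta T\ra=T\, ,\quad
 \la\Delta T^2\ra=\frac{T^2}{C_V}\, ,\quad
 \det{\rm Cov}\left(S,\frac{V}{\bar V}\right)=\frac{C_PT}{Mc_s^2}\, .
\ee
In terms of the rescaled positions ${\bf x}/\Omega^{1/3}$, the distribution
along the surface $V_i=\bar V$ is purely geometric and does not depend on $T$ or
$\rho$.

The thermodynamic entropy is $\la S_{\it tot}\ra$ plus the Shannon entropy of the
equilibrium distribution. Per parcel, the latter contains $\frac32\ln T$ from the
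velocities, $\ln\bar V$ from rescaling the positions, and half the logarithm of
the determinant in equ.~(\ref{cov}). The variables $Y$ and ${\bf Z}$ contribute
constants. The thermodynamic entropy is annihilated by ${\cal D}$, and therefore
\be
 {\cal D}\la S_i\ra=-{\cal D}\ln\frac{T^2C_P^{1/2}}{\rho\,c_s}
 =-(a_\eta+a_\Gamma+a_T)\, .
\ee
As a check, take $E\propto V^{-\gamma_0}e^{S/C}$. Here the dependence of the
partition function on $T$ and $\Omega$ follows from scaling, and one finds
$\gamma=(1+C\gamma_0)/(\frac32+C)$ and
${\cal D}\la S_i\ra=-\frac32(\gamma-\frac23)$ for every $C$. This agrees with
the Gaussian result, for which $a_\Gamma=a_\eta/2$ and $a_T=0$.

Next we derive equ.~(\ref{O_inc}). The velocity enters the density of ${\cal O}$
as $(\frac13-\frac\gamma2)\rho{\bf v}^2$, which is the first term. A heat mode is
an entropy fluctuation at constant pressure. For a fluid element with enthalpy
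${\cal H}(S,P)$ and volume $V=\partial{\cal H}/\partial P$, its contribution to
${\cal O}$ is $-\gamma{\cal H}+\rho c_s^2V$ plus a constant. The coefficient of
$V$ is fixed by the absence of a term linear in $\Delta S$. The second derivative
with respect to $S$ is $({\cal D}-\gamma)(T/C_P)=-2a_TT/C_P$. This gives the
second term of equ.~(\ref{O_inc}), since $\int\phi^2$ corresponds to
$\sum\Delta S^2/C_P$.

Finally, in the Fermi gas the scale breaking part of the second virial
coefficient is proportional to $T^{-2}$. We write $P=nT(1+b)$ with
$b\propto n/T^2$. To first order in $b$,
\be
 \delta=-\frac b3\, ,\quad\gamma=\frac23+\frac{2b}{9}\, ,\quad
 c_s^2=\frac{5T}{3m}\left(1+\frac{14b}{15}\right) ,\quad
 c_P=\frac{5n}{2}\left(1-\frac{12b}{5}\right) .
\ee
Together with ${\cal D}b=-b/3$ these relations give equ.~(\ref{a_fermi}).

\section{Loop integrals}
\label{app_loop}

In the infinite volume limit $\Sigma_i$ does not depend on the polarization.
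Contracting the two velocities in the advection term gives
\be
 \Sigma(k)=\frac{Tk^2}{\rho\nu_0}\int_{p,q<\Lambda}\frac{d^3p}{(2\pi)^3}
 \frac{G}{p^2+q^2}\, ,\qquad
 G=\frac12\left[1-\cos\vartheta_p\cos\vartheta_q
 \cos(\vartheta_p-\vartheta_q)\right] ,
\ee
where ${\bf p}+{\bf q}={\bf k}$. The function $G$ is Kraichnan's geometric
coefficient \cite{Kraichnan}. We use the variables $s=(p+q)/k$ and $t=(p-q)/k$,
with $d^3p=\pi k\,pq\,ds\,dt$. The integration region is $|t|\leq1$ and
$1\leq s\leq2\Lambda/k-|t|$. From $\cos\vartheta_{p,q}=(1\pm st)/(s\pm t)$ we get
\be
 \frac{2pq\,G}{p^2+q^2}=\frac{s^2-1}{s^2-t^2}\;\frac{1-t^2}{2}
 \left(1+\frac{2s^2t^2}{s^2+t^2}\right)\leq\frac12(1-t^2)(1+2t^2)\, .
\ee
The integral of the right hand side over $t$ is $\frac{14}{15}$. With an extra
factor $|t|$ it is $\frac{5}{12}$. Hence
\be
 2\Sigma(k)\leq\frac{Tk^2}{8\pi^2\rho\nu_0}
 \left[\frac{14}{15}(2\Lambda-k)-\frac{5}{12}k\right]
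 =\alpha_\eta\,\nu_0k^2\left(2-\frac{81}{56}\frac{k}{\Lambda}\right) .
\ee
Since $\frac{81}{56}>\frac43$, this proves equ.~(\ref{sigma}).

For the heat mode let ${\bf q}$ be the wave vector of the velocity and
$\mu=\hat{\bf k}\cdot\hat{\bf q}$. Dropping the restriction
$|{\bf k}-{\bf q}|<\Lambda$ gives
\be
 \tilde\Sigma(k)\leq\frac{Tk^2}{\rho}\int_{q<\Lambda}\frac{d^3q}{(2\pi)^3}\,
 \frac{1-\mu^2}{X-2D_0kq\mu}\, ,
\ee
where $X=X_0+2D_0k^2$ and $X_0=(\nu_0+D_0)q^2$. Define $y=X_0/X\leq1$ and
$d=(2D_0kq/X)^2$. Then $d\leq2y(1-y)\leq\frac12$. Let an overline denote the
angular average with weight $1-\mu^2$, for which $\overline{\mu^2}=\frac15$.
Symmetrizing in $\mu$ we find
\be
 \overline{\frac{X_0}{X-2D_0kq\mu}}=\overline{\frac{y}{1-d\mu^2}}
 \leq y\left(1+\frac{2d}{5}\right)\leq y+\frac45y^2(1-y)\leq1\, .
\ee
We may therefore replace the denominator by $X_0$. The remaining integral gives
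$\tilde\Sigma(k)\leq\alpha_TD_0k^2$.

\end{document}
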